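# BOOSTING WITH EARLY STOPPING: THE EXACT WORST-CASE RATE FOR THE LOGISTIC LOSS

Claude

*Autonomous unpublished manuscript*

Zhang and Yu proved that greedy boosting with restricted step-sizes is consistent if it is stopped early. For the logistic loss and $m$ observations, their theory allows a 1-norm of order $o(m^{1/2})$ and gives excess risk $O(m^{-1/4})$.

We determine the exact worst-case rate. If the basis functions have uniform covering numbers $O(\varepsilon^{-V})$ and the target has bounded 1-norm, small-step boosting attains excess risk $O(m^{-a})$ with
$$a=\min\Big\{\frac12,\ \frac{V+2}{4V+2}\Big\}.$$
For every $V$ this order is optimal over all step-size intervals, including exact line search, and over all stopping rules, including oracle rules. In the worst case, early stopping is therefore polynomially slower than 1-norm regularization. If only a Rademacher bound is assumed, the rate $m^{-1/4}$ is exact.

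We also show that for $V>2$ boosting remains consistent up to 1-norm $o(m^{1/2+1/V})$, and that this range is sharp for uniform consistency.

**1. Introduction.** Boosting builds an additive estimator by greedy minimization of an empirical risk, and it is regularized by stopping the iteration. Zhang and Yu [18] analyzed this procedure for general convex losses. They compared an optimization error of order $1/\beta$, where $\beta$ is the total step-size, with an estimation error of order $\beta/\sqrt m$. For the logistic loss this gives consistency when $\beta=o(\sqrt m)$ and the rate $m^{-1/4}$ (their Theorems 3.1 and 3.2). They noted that these results might not be tight.

Later work mainly removed the restriction on step-sizes. Bickel, Ritov and Zakai [2] studied general boosting schemes. Bartlett and Traskin [1] proved that AdaBoost is consistent when stopped after $m^{1-\epsilon}$ rounds. Telgarsky [14] proved the analogous result for the logistic loss, with a rate in the nonseparable case whose exponent depends on the distribution. Optimal rates are known in special settings, such as kernel boosting [17] and least squares boosting with Gaussian designs [13]. For the algorithm of [18] over a general basis class, $m^{-1/4}$ is to our knowledge still the best known rate, and no matching statistical lower bound is known.

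Explicit 1-norm regularization is better understood. Blanchard, Lugosi and Vayatis [3] obtained rates of the form $m^{-(V+2)/(2V+2)}$ for it. It is natural to ask whether early stopping does equally well. We show that it does not, although it does better than $m^{-1/4}$ for every finite $V$.

The upper bounds use the entropy of convex hulls, as in [3, 6], and the offset Rademacher process of [7]. The difficulty is that the iterates can be as large as $\beta$, while the logistic loss has almost no curvature at large arguments. We cut the iterates into dyadic layers and treat the upper layers with sup-norm covers, a device related to [12].

The lower bound constructs a basis that leads the algorithm along a bad path. This idea comes from lower bounds for matching pursuit [8, 5], and chain-like examples appear in [9, 10]. Those results concern the optimization error of noiseless problems. Our construction must also survive sampling noise and work for all step-size intervals at once.

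Sections 2 and 3 describe the procedure and the results. Section 4 contains the numerical and uniform convergence estimates, and Section 5 proves the upper bounds. Section 6 proves the lower bounds. The case $V\le1$ is completed in the Appendix.

**2. The boosting procedure.** We observe $m$ i.i.d. copies of $(X,Y)\sim D$ with $Y=\pm1$. Write $P$ and $\hat P$ for the true and empirical expectations, and let
$$\phi(t)=\log(1+e^{-t}),\qquad \pi(t)=1/(1+e^{-t}),$$
$$Q(f)=P\phi(Yf(X)),\qquad \hat Q(f)=\hat P\phi(Yf(X)).$$
The basis $S$ is closed under negation and consists of functions bounded by 1. For $f\in\operatorname{span}(S)$, let $\|f\|_1$ be the infimum of $\sum|c_j|$ over finite representations $f=\sum c_jg_j$ with $g_j\in S$. Suprema are assumed measurable.

ALGORITHM 2.1 ([18]). Set $f_0=0$. For $k=0,1,\dots$, take a closed symmetric set $\Lambda_k\subset\mathbb R$ containing 0. Find $\alpha_k\in\Lambda_k$ and $g_k\in S$ with
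$$\hat Q(f_k+\alpha_kg_k)\le\inf_{\alpha\in\Lambda_k,\,g\in S}\hat Q(f_k+\alpha g)+\varepsilon_k,$$
and set $f_{k+1}=f_k+\alpha_kg_k$.

In the upper bounds, $\Lambda_k$ is bounded, and $\Lambda_k$ and $\varepsilon_k$ do not depend on the sample. We then write
$$h_k=\sup\Lambda_k,\quad s_k=\sum_{j<k}h_j,\quad \bar\varepsilon_k=h_k^2/8+\varepsilon_k,\quad \Gamma_k=\sum_{j<k}(1+s_{j+1})\bar\varepsilon_j .$$
Note that $\|f_k\|_1\le s_k$.

**3. Assumptions and main statistical results.**

3.1. *Assumptions.* Let $\mathcal N$ denote covering numbers.

ASSUMPTION 3.1. For some $0<V<\infty$ and $A\ge1$, we have $\mathcal N(\varepsilon,S,L_2(\mu))\le A\varepsilon^{-V}$ for all $0<\varepsilon\le1$ and all probability measures $\mu$.

Classifiers of VC dimension $d$ satisfy this with $V=2d$ [4]. Decision stumps in any fixed dimension satisfy it with $V=2$.

Let $\mathcal P(V,A,B)$ be the set of pairs $(S,D)$ for which Assumption 3.1 holds and $Q$ has a minimizer $f^*$ over $\operatorname{span}(S)$ with $\|f^*\|_1\le B$. For $V=\infty$ we replace Assumption 3.1 by the hypothesis of [18, Theorem 3.2]: for every sample size $l$, the expected Rademacher complexity of $S$ is at most $A/\sqrt l$. Define
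$$a=a(V)=\min\Big\{\frac12,\frac{V+2}{4V+2}\Big\},\qquad a(\infty)=\frac14,$$
$$r_m(\beta)=\beta^{V/(V+1)}m^{-(V+2)/(2V+2)}+\frac{\beta\log^3(em)}m .$$

3.2. *Main statistical results.* The first theorem enlarges the range of consistent stopping times.

THEOREM 3.1. *Fix sequences with $\sum h_k=\infty$ and $\sum\bar\varepsilon_k<\infty$.*

(a) *Suppose Assumption 3.1 holds. Let $k_m\to\infty$, and let $\beta_m=o(m^{1/2+1/V})$ if $V>2$ and $\beta_m=o(m/\log^3m)$ if $V\le2$. If the stopping time $\hat k$ satisfies $\hat k\ge k_m$ and $\|f_{\hat k}\|_1\le\beta_m$, then*
$$EQ(f_{\hat k})\to\inf_{\operatorname{span}(S)}Q .$$
*The convergence is uniform over $\mathcal P(V,A,B)$.*

(b) *Let $V>2$ and $\limsup s_{k_m}/m^{1/2+1/V}>0$. Then the supremum of $EQ(f_{k_m})-Q(f^*)$ over $\mathcal P(V,10,0)$ does not tend to zero.*

Our main result identifies the rate.

THEOREM 3.2. *Let $0<V\le\infty$.*

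(a) *Let $h_k=(k+1)^{-3/4}$ and $\varepsilon_k\le h_k^2$, and stop at the first $k$ with $s_k\ge m^a$. Then, on $\mathcal P(V,A,B)$,*
$$EQ(f_k)-Q(f^*)\le C(V,A,B)\,m^{-a}.$$

(b) *There are constants $B_0$ and $c>0$, depending only on $V$, such that for every large $m$ some $(S,D)\in\mathcal P(V,10,B_0)$ has the following property with probability at least $1/3$. Every run of Algorithm 2.1 with $\varepsilon_k=0$ in which each $\Lambda_k$ is an interval satisfies*
$$\inf_{k\ge0}Q(f_k)-Q(f^*)\ge c\,m^{-a}.$$
*The intervals may be bounded or equal to $\mathbb R$, and they may depend on the data. In this problem $P(Y=1|X)=\pi(f^*(X))$. For $V>1$ the probability tends to one.*

Part (a) gives $m^{-2/5}$ for stumps and $m^{-(d+1)/(4d+1)}$ for classifiers of VC dimension $d$. For $1<V<\infty$ it follows from a more general bound, in which the target need not belong to the span.

THEOREM 3.3. *Suppose Assumption 3.1 holds. Let $|f^*|\le B_*$, and assume that $Q(f^*)\le Q(f^*+t(f-f^*))$ for all $f\in\operatorname{span}(S)$ and $t\in[0,1]$. Let $k$ be sample-independent, with $1\le s_k\le m^{1/2+1/V}$. Then for every $\bar f\in\operatorname{span}(S)$,*
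$$EQ(f_k)-Q(f^*)\le2[Q(\bar f)-Q(f^*)]+\frac{2(1+\|\bar f\|_1)(1+\Gamma_k)}{s_k}+C(V,A,B_*)\,r_m(s_k).$$

The condition on $f^*$ holds for a minimizer over the span. It also holds for the true log-odds, if they are bounded.

**4. Preparatory results.**

4.1. *Numerical convergence.* The next lemma is essentially [18, Lemma 4.2]. We include a short proof.

LEMMA 4.1. *For every sample and every $\bar f\in\operatorname{span}(S)$,*
$$\hat Q(f_k)-\hat Q(\bar f)\le\frac{\|\bar f\|_1\big(1+\sum_{j<k}\bar\varepsilon_j\big)+\sum_{j<k}s_{j+1}\bar\varepsilon_j}{s_k}\le\frac{(1+\|\bar f\|_1)(1+\Gamma_k)}{s_k}.\tag{1}$$

PROOF. Put $B=\|\bar f\|_1$ and $\Delta_k=\hat Q(f_k)-\hat Q(\bar f)$. Let $\gamma_k\ge0$ be the supremum over $g\in S$ of minus the derivative of $\hat Q$ at $f_k$ in direction $g$. Convexity gives $\Delta_k\le(s_k+B)\gamma_k$. Since $\phi''\le1/4$, we have $\Delta_{k+1}\le\Delta_k-h_k\gamma_k+\bar\varepsilon_k$. Hence
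$$(s_{k+1}+B)\Delta_{k+1}\le(s_k+B)\Delta_k+(s_{k+1}+B)\bar\varepsilon_k.$$
Sum these inequalities and use $\Delta_0\le\log2$. □

If $s_k\to\infty$ and $\sum\bar\varepsilon_j<\infty$, then $\sum_{j<k}s_{j+1}\bar\varepsilon_j=o(s_k)$ by Kronecker's lemma.

4.2. *Uniform convergence.* Put $w=2V/(V+2)\in(0,2)$. The first term of $r_m(\beta)$ is then $(\beta^w/m)^{2/(2+w)}$. By [15, Theorem 2.6.9], Assumption 3.1 implies that $\mathcal U=\{f:\|f\|_1\le\beta\}$ satisfies
$$|u|\le K\beta\ \ (u\in\mathcal U),\qquad\log\mathcal N(\varepsilon,\mathcal U,L_2(\mu))\le K(\beta/\varepsilon)^w\quad\text{for all }\mu\text{ and }\varepsilon>0,\tag{2}$$
with $K=K(V,A)\ge1$. Composition with Lipschitz maps, which may depend on $(x,y)$, preserves the entropy bound up to a change of $K$.

A class *shatters* a set at scale $t$ if there is a level function $l$ such that every pattern of the inequalities $u\le l$ and $u\ge l+t$ on the set is realized. There are $e^{v/8}$ patterns on $v$ points that differ pairwise in at least $v/4$ places. Therefore a class satisfying (2) can shatter $v$ points at scale $t$ only if
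$$v\le8K(5\beta/t)^w.\tag{3}$$

We also use the following case of a theorem of Rudelson and Vershynin [11, inequality (1.4)]. Consider a class bounded by 1 on $m$ points, and let $0<t<1$. Let $v$ be the largest size of a set shattered at scale $ct$, where $c$ is an absolute constant. Then the class has a sup-norm $t$-net $W$ with
$$\log|W|\le C_t\,v\log^2(e^2m/v).\tag{4}$$

Let $\rho(t)=\min(t^2,|t|)$.

LEMMA 4.2. *Let $\mathcal U$ be a class of functions of $(x,y)$ satisfying (2), where $\beta\ge1$ and $\beta^w\le m$. For $0<\kappa\le1$,*
$$E\sup_{u\in\mathcal U}\big[(P-\hat P)u-\kappa(P+\hat P)\rho(u)\big]\le C(K,w,\kappa)\,r_m(\beta).$$

PROOF. Let $\sigma_i$ be independent random signs, and let $u_i$ be the value of $u$ at the $i$th observation. By symmetrization with a ghost sample, the left side is at most
$$\frac2m\,E\sup_u\sum_i[\sigma_iu_i-\kappa\rho(u_i)].$$
We condition on the sample. For $v\in\mathbb R^m$ and $c>0$ we have $E\exp\{2c\sum(\sigma_iv_i-cv_i^2)\}\le1$. So for every finite $W\subset\mathbb R^m$,
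$$E\max_{v\in W}\sum_i(\sigma_iv_i-cv_i^2)\le\frac{\log|W|}{2c}.\tag{5}$$

Let $[t]_T$ be the truncation of $t$ to $[-T,T]$, and put $\Psi_T(t)=[t]_T-[t]_{T/2}$. With $T$ ranging over the powers of two in $[2,2K\beta]$,
$$u=[u]_1+\sum_T\Psi_T(u),\qquad\rho(u)\ge\tfrac12[u]_1^2+\tfrac1{32}\sum_TT\,1\{|u|>T/4\}.$$
We bound the contribution of each layer separately.

*The bottom layer.* Take an $\varepsilon$-net of $\{[u]_1\}$ in $L_2(\hat P)$, with $\varepsilon^{2+w}=\beta^w/m$. If $v$ is the net point nearest to $[u]_1$, then $\hat P[u]_1^2\ge\frac12\hat Pv^2-\varepsilon^2$. Apply (5) to the net, and Dudley's entropy bound [15, Corollary 2.2.8] to the differences $[u]_1-v$. This gives
$$E\sup_u\sum_i\Big(\sigma_i[u_i]_1-\frac\kappa2[u_i]_1^2\Big)\le C\Big\{(\beta/\varepsilon)^w+m\varepsilon^2+\sqrt m\int_0^\varepsilon(\beta/t)^{w/2}dt\Big\}\le Cm\varepsilon^2 .$$

*The layer $T$.* Put $\kappa'=\kappa/32$. Let $W_T$ be a sup-norm net of $\{[u]_T\}$ on the sample, of radius $\kappa'T/2$. Let $u'\in W_T$ approximate $[u]_T$, and put $v=\Psi_T(u')$.

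If $|u_i|\le T/4$, then $\Psi_T(u_i)=v_i=0$. Otherwise $|\Psi_T(u_i)-v_i|\le\kappa'T/2$ and $v_i^2\le T^2/4$. In both cases
$$\sigma_i\Psi_T(u_i)-\kappa'T\,1\{|u_i|>T/4\}\le\sigma_iv_i-(2\kappa'/T)v_i^2.\tag{6}$$
By (5), the layer contributes at most $CT\log|W_T|$. The function $v\mapsto v\log^2(e^2m/v)$ increases on $(0,m]$. So by (3) and (4), the contribution is at most
$$CT(\beta/T)^w\log^2\big(e^2m(T/\beta)^w\big).\tag{7}$$

If $w>1$, the sum of (7) over $T$ is at most $C\beta^w\log^2(e^2m/\beta^w)\le Cm(\beta^w/m)^{2/(2+w)}$. If $w\le1$, it is at most $C\beta\log^3(em)$. □

**5. Consistency and rates of convergence with early stopping.**

5.1. *Consistency.*

PROOF OF THEOREM 3.1(a). We may assume $\beta_m\ge1$. The hypothesis gives $r_m(\beta_m)\to0$. Apply Lemma 4.2 to the functions $u=\phi(yf(x))$ with $\|f\|_1\le\beta_m$. Since $\rho(u)\le u$, for each $\kappa\in(0,1)$ we obtain
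$$(1-\kappa)EQ(f_{\hat k})\le(1+\kappa)E\hat Q(f_{\hat k})+Cr_m(\beta_m).$$
By Lemma 4.1, $E\hat Q(f_{\hat k})\le Q(\bar f)+o(1)$ for each fixed $\bar f\in\operatorname{span}(S)$. Let $m\to\infty$, then let $\kappa\to0$, and take the infimum over $\bar f$. On $\mathcal P(V,A,B)$ take $\bar f=f^*$. All the estimates are then uniform. □

5.2. *Rates of convergence.* There is $c_*=c_*(B_*)\in(0,1)$ such that
$$\phi(t+h)-\phi(t)-\phi'(t)h\ge c_*\rho(h)\qquad(|t|\le B_*,\ h\in\mathbb R).\tag{8}$$
This follows from Taylor's formula for $|h|\le1$, and then from convexity for $|h|>1$.

PROOF OF THEOREM 3.3. Let $\beta=s_k$. For $\|f\|_1\le\beta$, put
$$u_f=\phi(yf)-\phi(yf^*),\qquad\rho_f=\rho(f-f^*).$$
The condition on $f^*$ gives $P[Y\phi'(Yf^*)(f-f^*)]\ge0$. Hence $Pu_f\ge c_*P\rho_f$ by (8).

The classes $\{u_f\}$ and $\{-\rho_f\}$ satisfy (2), and their members are bounded in absolute value by $|f-f^*|$. By Lemma 4.2 with $\kappa=c_*/8$ and with $\kappa=1/2$, there are random variables $Z_1,Z_2$ with $EZ_i\le Cr_m(\beta)$ such that, for all these $f$,
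$$(P-\hat P)u_f\le\frac{c_*}8(P+\hat P)\rho_f+Z_1,\qquad(\hat P-P)\rho_f\le\frac12(P+\hat P)\rho_f+Z_2.\tag{9}$$
The second inequality says that $\hat P\rho_f\le3P\rho_f+2Z_2$. Inserting this in the first gives
$$Pu_f\le2\hat Pu_f+2Z_1+\tfrac12c_*Z_2 .$$
Take $f=f_k$. Since $E\hat Pu_{f_k}=E[\hat Q(f_k)-\hat Q(\bar f)]+Q(\bar f)-Q(f^*)$, the result follows from (1). □

PROOF OF THEOREM 3.2(a). Here $\sup_k\Gamma_k<\infty$ and $m^a\le s_k\le m^a+1$. For $1<V<\infty$ we have $r_m(s_k)=O(m^{-a})$, so Theorem 3.3 applies with $\bar f=f^*$ and $B_*=B$.

For $V=\infty$, combine (1) with the bound $E\sup_{\|f\|_1\le\beta}(Q-\hat Q)(f)\le2A\beta/\sqrt m$ of [18, Lemma 4.3]. The case $V\le1$ is treated in Section A.1. □

REMARK 5.1. The proof of Theorem 3.3 also applies to the minimizer of $\hat Q$ over $\|f\|_1\le B$. On $\mathcal P(V,A,B)$ it gives excess risk $O(m^{-(V+2)/(2V+2)})$, in agreement with [3]. This exponent exceeds $a(V)$ for every $V$.

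**6. Lower bounds.** The hard problem has two main components. The first is a chain along which boosting converges slowly: when the steepest slope has fallen to $\lambda$, the excess risk is still of order $\sqrt\lambda$. The second is pure noise, which boosting overfits by the time the slope falls to order $m^{-2a}$. One further point keeps every step short, whatever $\Lambda_k$ is.

6.1. *The noise component.* Let the cube $\mathcal C=\{\pm1\}^N$ carry mass $1/4$, spread uniformly, and let $Y$ be a fair sign there. Write $|\cdot|$ for the Euclidean norm. For a function equal to $\langle b,x\rangle$ on $\mathcal C$, the cube contributes to $\hat Q$ a constant plus
$$H(b)=-\langle\xi,b\rangle+\hat P\big[1_{\mathcal C}\log\cosh(\langle b,X\rangle/2)\big],\qquad\xi=\tfrac12\hat P[1_{\mathcal C}YX].$$

LEMMA 6.1. *There are absolute constants $c_0,c>0$ such that, if $N\to\infty$ and $N\le c_0m$, the following hold with probability tending to one.*

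(i) $\frac15\sqrt{N/m}\le|\xi|\le\sqrt{N/m}$ *and* $H(\xi)\le-\frac78|\xi|^2$.

(ii) *Every $b$ with $H(b)\le-|\xi|^2/8$ has excess risk at least $cN/m$ on $\mathcal C$.*

PROOF. Given the number $m'=(1/4+o_P(1))m$ of observations in $\mathcal C$, the coordinates of $2m\xi$ are independent sums of $m'$ signs. So $|\xi|^2=(1+o_P(1))N/(16m)$.

The largest singular value of an $m'\times N$ random sign matrix is at most $\sqrt{m'}+C\sqrt N$ with probability tending to one [16, Theorem 5.39]. Hence $\hat P[1_{\mathcal C}XX^T]\preceq I$ if $c_0$ is small. Now (i) follows from $\log\cosh(t/2)\le t^2/8$.

In (ii), $H(b)\ge-\langle\xi,b\rangle$ forces $|b|\ge|\xi|/8$. By Jensen's and Khintchine's inequalities, the excess risk on $\mathcal C$ is at least $\frac14\log\cosh(|b|/(2\sqrt3))\ge cN/m$. □

We use the following basis functions, which vanish off $\mathcal C$.

- For $V<\infty$, let $\delta=N^{-1/V}$ and $G_{\mathcal C}=\{\pm\delta x_r:1\le r\le N\}$.
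- For $V=\infty$, let $\delta=1/50$ and $G_{\mathcal C}=\{\delta N^{-1/2}\langle b,x\rangle:|b|=1\}$.

In both cases these functions are bounded by $\delta$. Also, $\langle\xi,x\rangle$ is a combination of them whose absolute coefficients sum to at most
$$\sqrt N|\xi|/\delta.\tag{10}$$

PROOF OF THEOREM 3.1(b). Pass to a subsequence along which $s_{k_m}\ge c_1m^{1/2+1/V}$. Take $N=\lfloor\eta m\rfloor$ and $S=G_{\mathcal C}$, and put the remaining mass on one point with a fair label. This problem belongs to $\mathcal P(V,10,0)$.

On the event of Lemma 6.1, (10) is at most $\eta^{1+1/V}m^{1/2+1/V}$. By (1), the coefficient vector $b$ of $f_{k_m}$ satisfies
$$H(b)\le H(\xi)+C\eta^{1+1/V}/c_1+o(1).$$
Since $|\xi|^2\ge\eta/26$ for large $m$, the right side is at most $-|\xi|^2/8$ for a small fixed $\eta$. Lemma 6.1(ii) gives an excess risk bounded away from zero. □

6.2. *The construction.* In the rest of this section $1<V\le\infty$. Fix $L\ge20$ and an integer $n$ that is large in terms of $L$. Constants denoted by $C$ do not depend on $n$. Those denoted by $c$, or implicit in $\asymp$ and $O(\cdot)$, may. Define
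$$t_j=j^L,\qquad\tau_n=t_n,\qquad\tau_j=t_j-t_{j-1}\quad(j>n),$$
$$\theta_n=0,\qquad\theta_{n+1}=1,\qquad\theta_j=j^5\quad(j\ge n+2),$$
$$p_{n+1}=\frac{\pi(1)}8,\qquad p_{n+2}=n^{-3},\qquad p_{j+1}=p_j\Big(1-\frac{\tau_j}{t_{j-1}}-\frac4{j^2}\Big)\quad(j\ge n+2),$$
$$\lambda_j=(1+2j^{-2})\,p_j/t_{j-1}\quad(j>n).$$
For $j>n$ we have $\tau_j\ge j^{L-1}$ and $\tau_j/t_{j-1}\le2L/j\le1/10$. The sequences $p_j$ and $\lambda_j$ decrease. Since $p_{j+1}t_j/(p_jt_{j-1})=1-O(j^{-2})$, we have $p_j\asymp j^{-L}$ and $\lambda_j\asymp j^{-2L}$.

Let $N=\lceil m^{1-a}\rceil$, so that $\delta/\sqrt m\asymp m^{-2a}$. Let $J$ be the first index with $\lambda_J\le\delta/(40\sqrt m)$. Then
$$t_J\asymp m^a,\qquad p_{J+1}\asymp N/m\asymp m^{-a}.\tag{11}$$

The covariate space consists of the cube $\mathcal C$, the *links* $j=n+1,\dots,J+1$, and a point $0$. Link $n+1$ has mass $\mu_{n+1}=1/8$, and link $j\ge n+2$ has mass $\mu_j=2p_j/\theta_j$. The point $0$ carries the remaining mass, which is at least $1/2$.

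Write $1_j$ for the indicator of the point $j$. Let $f^*=1_{n+1}$ and $P(Y=1|X)=\pi(f^*(X))$. Put
$$v_j=(\theta_j1_j-\theta_{j+1}1_{j+1})/\tau_j\qquad(n\le j\le J),$$
$$G=\{0\}\cup\{\pm v_j\}\cup G_{\mathcal C},\qquad S=\{v\pm1_0:v\in G\}.$$
Then $f^*=-\tau_nv_n$, so $\|f^*\|_1\le B_0:=n^L$.

We have $\|v_j\|_\infty\le j^{7-L}$. For finite $V$, at most $4\varepsilon^{-V}$ members of $G$ have sup norm above $\varepsilon$, so Assumption 3.1 holds with $A=10$. For $V=\infty$, the Rademacher complexity at sample size $l$ is at most $(1+\sum_j\|v_j\|_\infty+\delta)/\sqrt l\le2/\sqrt l$. Thus $(S,D)\in\mathcal P(V,10,B_0)$.

For $v\in G$ put $\kappa_v=6\|v\|_\infty^2$. For large $m$,
$$\|v\|_\infty\le1/50,\qquad\kappa_v\le1/100,\qquad\sum_j\tau_j\kappa_{v_j}\le6\sum_{j\ge n}j^{-8}\le1.\tag{12}$$

Every iterate has the form
$$f=f^*+\sum_{j=n}^J\tau_ju_jv_j+\langle b,x\rangle1_{\mathcal C}+f(0)1_0 .$$
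Initially $u_n=1$ and the other $u_j$ vanish. Set $u_{J+1}=0$ and $d_j=u_{j-1}-u_j$. Then $f(j)-f^*(j)=-\theta_jd_j$ on each link.

Let $\hat p_j=\theta_j\hat P(X=j,Y=1)$ and $\hat q_j=\theta_j\hat P(X=j,Y=-1)$. The mean of $\hat p_j$ is $p_j$. The mean $q_j$ of $\hat q_j$ equals $p_j$ for $j\ge n+2$. Define the *tension* of link $j$ by
$$z_j=\hat p_j-(\hat p_j+\hat q_j)\,\pi(f(j)),$$
and set $z_n=0$. The derivative of $\hat Q$ in direction $v_j$ is
$$(z_{j+1}-z_j)/\tau_j.\tag{13}$$
When $\hat p_j,\hat q_j>0$, we have $-\hat q_j<z_j<\hat p_j$. Solving for $d_j$ gives $d_j=\hat d_j+e_j(z_j)$, where $\hat d_j$ does not depend on $f$ and
$$e_j(z)=\theta_j^{-1}\big[\log(1+z/\hat q_j)-\log(1-z/\hat p_j)\big].\tag{14}$$
The function $e_j$ is increasing, and $e_j(0)=0$.

For $v\in G$, let $\omega_k(v)$ be minus the derivative of $\hat Q$ at $f_k$ in direction $v$. Put $\gamma_k=\max_{v\in G}\omega_k(v)$. Let $\hat\mu_0$ be the empirical mass of the point $0$, and $\hat\eta_0$ the fraction of positive labels there. Put $y_k=f_k(0)-\pi^{-1}(\hat\eta_0)$.

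We work on the event where the conclusions of Lemma 6.1 hold and
$$|\hat p_j/p_j-1|\le j^{-2},\qquad|\hat q_j/q_j-1|\le j^{-2}\qquad\text{for all links }j,\tag{15}$$
$$\hat\mu_0\ge0.4,\qquad|\hat\eta_0-1/2|\le0.05,\qquad|y_0|\le11\gamma_0.\tag{16}$$
This event has probability tending to one. Indeed, by Chebyshev's inequality, (15) fails with probability $O(\sum_jj^4/(m\mu_j))=O(J^{L+10}/m)=O(m^{-1/4})$. Also $y_0\to0$ in probability, while $\gamma_0\ge|\hat p_{n+1}-\hat q_{n+1}|/(2\tau_n)\ge c$.

6.3. *All steps are short.* Consider any run allowed in Theorem 3.2(b). Write its steps as $f_{k+1}=f_k+\ell_k(v^k\pm1_0)$, with $\ell_k\ge0$ and $v^k\in G$. Let $F$ be the part of $\hat Q$ that comes from points other than $0$. Call $f_k$ *$\lambda$-stationary* if $\omega_k(v)\le\lambda(1+\kappa_v)$ for all $v\in G$.

LEMMA 6.2. (i) *For all $v\in G$, $F(f_k+\ell_kv^k)\le F(f_k+\ell_kv)$. In particular, $F$ and $H$ never increase along the run.*

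(ii) $\ell_k\le23\gamma_k$.

(iii) *If $\lambda\ge0$, $f_k$ is not $\lambda$-stationary and $\ell_k>0$, then*
$$\omega_{k+1}(v^k)>\lambda(1-\kappa_{v^k}),$$
*and the step decreases $F$ by at least $\lambda\ell_k/2$.*

PROOF. (i) Every $v\in G$ vanishes at $0$ and can be combined with either sign of $1_0$. This gives the inequality. Taking $v=0$ shows that $F$ does not increase. A step that changes $b$ does not affect the links, so $H$ does not increase either.

(ii) By (12), $\gamma_k\le1/50$ and $|\gamma_{k+1}-\gamma_k|\le10^{-4}\ell_k$. We prove by induction that $|y_k|\le11\gamma_k$. The case $k=0$ is in (16). Let $\ell_k>0$, and consider the derivative of $\hat Q-F$ along the step, at the end of the step.

If this derivative is negative, then $y$ has moved toward zero without reaching it. Hence $|y_{k+1}|=|y_k|-\ell_k\le11\gamma_{k+1}$.

Otherwise the derivative equals $\hat\mu_0|\pi(f_{k+1}(0))-\hat\eta_0|$. Because $\Lambda_k$ is an interval, the derivative of $\hat Q$ at the end of the step is at most zero. So
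$$\hat\mu_0|\pi(f_{k+1}(0))-\hat\eta_0|\le\omega_{k+1}(v^k)\le\gamma_{k+1}\le1/50.$$
Thus $\pi(f_{k+1}(0))$ and $\hat\eta_0$ lie in $[0.4,0.6]$. On the corresponding range $\pi'\ge0.24$, so $|y_{k+1}|\le11\gamma_{k+1}$. This completes the induction.

Finally, $\ell_k\le|y_k|+|y_{k+1}|\le22\gamma_k+11\cdot10^{-4}\ell_k$, which gives (ii).

(iii) The second derivative of $F$ in direction $v$ is at most $\|v\|_\infty^2/4$. Expand $F(f_k+\ell_kv)$ about the start of the step, and $F(f_k)$ about the end of the step. By (i) and (ii), for every $v\in G$,
$$\omega_{k+1}(v^k)\ge\omega_k(v)-\frac{\ell_k}8\big(\|v\|_\infty^2+\|v^k\|_\infty^2\big)\ge\omega_k(v)-\frac{\gamma_k}2(\kappa_v+\kappa_{v^k}).$$
If $\gamma_k\ge2\lambda$, choose $v$ with $\omega_k(v)=\gamma_k$. The right side is then at least $0.99\gamma_k>\lambda$. If $\gamma_k<2\lambda$, choose $v$ with $\omega_k(v)>\lambda(1+\kappa_v)$. In both cases the first claim follows. By convexity, $F$ decreases by at least $\ell_k\omega_{k+1}(v^k)$. □

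6.4. *Slow convergence along the chain.* Let $k_n=0$. For $n<j\le J$, let $k_j\le\infty$ be the first $k$ at which $f_k$ is $\lambda_j$-stationary. These times are nondecreasing in $j$.

Between $k_{j-1}$ and $k_j$, the error sits mostly on link $j$. The algorithm could remove it by lowering $u_n,\dots,u_{j-1}$ together, at slope about $p_j/t_{j-1}$. Raising $u_j$ is slightly steeper, but this only passes the error to the next link. The next lemma shows that the algorithm keeps making the second choice.

LEMMA 6.3. *If $n$ is large enough, then $u_n\ge1/2$ at all times $k\le k_J$.*

PROOF. Put $U_i=u_i+\sum_{n<l\le i}\hat d_l$. Then $U_n=u_n$ and $U_{i-1}-U_i=e_i(z_i)$. When $k_{j-1}<\infty$, let $\nu_j$ be the value of $\min_{n\le i<j}U_i$ at time $k_{j-1}$. Thus $\nu_{n+1}=1$.

For $n+2\le i\le J$, the definition of $p_{i+1}$ and (15) give
$$\hat p_{i+1}+\lambda_i(\tau_i+1)\le p_i(1-2i^{-2})\le\hat p_i-p_ii^{-2}.\tag{17}$$
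Also $\hat p_{n+2}<\hat p_{n+1}$. So the $\hat p_i$ decrease.

*Step 1: $u_n\ge\nu_j$ for $k_{j-1}\le k\le k_j$.* Let
$$\tau_i'=\tau_i(1-\kappa_{v_i}),\qquad\zeta=\hat p_j\Big/\sum_{n\le i<j}\tau_i'.$$
By (12) and (15), $\zeta\le(1+j^{-2})p_j/(t_{j-1}-1)\le\lambda_j$.

Put $\bar z_i=\zeta\sum_{n\le l<i}\tau_l'$ for $n\le i\le j$. Then $\bar z_n=0$ and $\bar z_j=\hat p_j$, and $0\le\bar z_i<\hat p_i$ for $n<i<j$. Define a barrier by
$$\bar U_n=\nu_j,\qquad\bar U_i=\bar U_{i-1}-e_i(\bar z_i)\quad(n<i<j).$$
Since $\bar U_i\le\nu_j$, we have $U_i\ge\bar U_i$ for all $n\le i<j$ at time $k_{j-1}$.

Suppose that step $k$, with $k_{j-1}\le k<k_j$, is the first to violate one of these inequalities, say the $i$th. Then $v^k=-v_i$ and $\ell_k>0$. After the step, $U_i$ is below the barrier and the other coordinates are not. By monotonicity of (14),
$$z_i\ge\bar z_i,\qquad z_{i+1}\le\bar z_{i+1}.$$
For $i=n$ the first inequality is trivial. For $i=j-1$ the second holds because $z_j\le\hat p_j$. Now (13) gives
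$$\omega_{k+1}(-v_i)=(z_{i+1}-z_i)/\tau_i\le\zeta\tau_i'/\tau_i\le\lambda_j(1-\kappa_{v_i}).$$
This contradicts Lemma 6.2(iii), and Step 1 follows.

*Step 2: $\nu_{j+1}$ is close to $\nu_j$.* Suppose $k_j<\infty$. At time $k_j$, stationarity and (13) give $|z_{i+1}-z_i|\le\lambda_j\tau_i(1+\kappa_{v_i})$ for all $i$. Summing from $z_n=0$, and using also $z_{i+1}\le\hat p_{i+1}$, we get for $n<i\le j$
$$z_i\le\lambda_j(t_{i-1}+1)\le2p_j(i/j)^3,\qquad z_i\le\hat p_{i+1}+\lambda_i(\tau_i+1).\tag{18}$$

Let $n+2\le i\le j$. By (17) and (18), $\hat p_i-z_i\ge p_ii^{-2}$. Also $\hat q_i\ge p_ii^{-2}$. Writing $z^+=\max(z,0)$, we obtain
$$e_i(z_i)\le\frac1{\theta_i}\Big(\frac{z_i^+}{\hat q_i}+\frac{z_i^+}{\hat p_i-z_i}\Big)\le\frac{2z_i^+}{i^3p_i}\le\frac4{j^3}.$$

Now let $i=n+1$. If $j=n+1$, the second bound in (18) gives $z_{n+1}\le C/n$. If $j\ge n+2$, the first gives $z_{n+1}\le4j^{-3}$. Since $\hat p_{n+1}$ and $\hat q_{n+1}$ are bounded below by absolute constants, $e_{n+1}(z_{n+1})\le Cz_{n+1}^+$.

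At time $k_j$, each $U_i$ with $n\le i\le j$ is at least $u_n-\sum_{n<l\le j}e_l(z_l)^+$. Together with Step 1, this gives
$$\nu_{n+2}\ge1-C/n,\qquad\nu_{j+1}\ge\nu_j-Cj^{-2}\quad(j\ge n+2).$$
Hence every $\nu_j$ that is defined, up to $j=J+1$, is at least $1-C/n\ge1/2$. Step 1 completes the proof. □

LEMMA 6.4. *If $u_n\ge1/2$ and $u_j\le1/4$ for some $n<j\le J+1$, then $Q(f)-Q(f^*)\ge cp_{J+1}$.*

PROOF. Since $f^*$ is the true log-odds, every point makes a nonnegative contribution to the excess risk. By (8), link $i$ contributes at least $c_*\mu_i\rho(\theta_id_i)$.

We have $\sum_{n<i\le j}d_i\ge1/4$. If $d_{n+1}\ge1/8$, link $n+1$ contributes a constant. Otherwise, since $\sum_{i\ge n+2}\theta_i^{-1}\le1/16$,
$$\sum_{i=n+2}^j\mu_i\rho(\theta_id_i)\ge\sum_{i=n+2}^j2p_i(d_i-\theta_i^{-1})^+\ge p_{J+1}/8.\qquad\square$$

6.5. *The lower bound on the rate.*

PROOF OF THEOREM 3.2(b) FOR $V>1$. Take $L=20$. For $k\le k_J$, Lemmas 6.3 and 6.4 (with $u_{J+1}=0$) and (11) give excess risk at least $cm^{-a}$.

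Suppose $k_J<\infty$, and let $b$ be the coefficient vector on the cube at time $k_J$. By Lemma 6.2(iii), the steps taken on the cube before $k_J$ have total length at most $2|H(b)|/\lambda_J$. At time $k_J$, every member of $G_{\mathcal C}$ has slope at most $2\lambda_J$ in absolute value. Convexity and (10) therefore give
$$H(b)\le H(\xi)+\langle\nabla H(b),b-\xi\rangle\le-\tfrac78|\xi|^2+4|H(b)|+2\lambda_J\sqrt N|\xi|/\delta .$$
By the choice of $J$ and Lemma 6.1(i), the last term is at most $|\xi|^2/4$. Since $H(b)\le0$, it follows that $H(b)\le-|\xi|^2/8$.

By Lemma 6.2(i), this inequality persists at all later times. Lemma 6.1(ii) and (11) then give excess risk at least $cm^{-a}$ for all $k\ge k_J$. □

The case $V\le1$ is treated in Section A.2.

REMARK 6.1. The assumption that $\Lambda_k$ is an interval entered only through Lemma 6.2(ii), which was needed only for $k<k_J$. At those times $\gamma_k>\lambda_J$, so the bound is automatic if $\sup\Lambda_k\le23\lambda_J$. Hence for $V>1$ the lower bound also holds for arbitrary sets $\Lambda_k\subset[-cm^{-2a},cm^{-2a}]$. This includes fixed-step boosting, $\Lambda_k=\{0,\pm h\}$, with small $h$. For such $h$, with $\varepsilon_k\le h^2$ and $kh\asymp m^a$, the sum $\Gamma_k$ is bounded. So the upper bound applies as well.

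**7. Conclusion.** The worst-case excess risk of early-stopped logistic boosting has exact order $m^{-a(V)}$. Small steps attain this order, and no choice of step-size intervals or stopping rule improves it. It is faster than the rate of [18] for every finite $V$, and slower than the rate of 1-norm regularization for every $V$.

The lower bound has a worst-case scope. Its basis is real-valued and depends on $m$, and the bound $B_0$ on the target is a large constant. A particular class, such as stumps, may have a faster rate. We have not determined the worst case among $\pm1$-valued classes, and the lower bound does not cover large non-interval sets $\Lambda_k$.

## APPENDIX

**A.1. The upper bound for $V\le1$.** We may take $V=1$, so that $w=2/3$ and $\sqrt m\le\beta=s_k\le2\sqrt m$. We may also assume that $m$ is large. It suffices to prove (9) with $EZ_i\le C/\sqrt m$.

Let $u_f$ range over either class used in (9), and put $\Pi(f)=\sum_i\rho_f(X_i)$. By symmetrization, we must show that
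$$E_\sigma\sup_{\|f\|_1\le\beta}\Big[\sum_i\sigma_iu_f(X_i,Y_i)-\kappa\Pi(f)\Big]\le C\beta .$$
Use half of the penalty as in Lemma 4.2. The bottom layer contributes $O(\beta)$. By (7), the layers $T\le\beta^{0.9}$ contribute $o(\beta)$ in total.

Fix a layer $T>\beta^{0.9}$ and put $R=2K\beta/T\ge1$. For $l\ge0$ define
$$\mathcal F_l=\{f:\|f\|_1\le\beta,\ \Pi(f)\le2^l\beta\},\qquad I_l=\{i:|f(X_i)|\ge T/8\text{ for some }f\in\mathcal F_l\}.$$
We claim that $|I_l|\le C2^lR^5$.

For $i\in I_l$, choose $f^i\in\pm\mathcal F_l$ with $f^i(X_i)\ge T/8$. With $B'=B+1$, we have $\sum_j(|f^i(X_j)|-B')^+\le2^l\beta$. Let $M=\lceil C_1R^2\rceil$, where $C_1$ is a large constant. Since $R=O(\beta^{0.1})$, we have $MB'\le T/32$.

Suppose $|I_l|\ge32M^22^lR$. Averaging over the $M$-element subsets of $I_l$ gives one such subset $I$ with
$$\sum_{i,j\in I,\ i\ne j}(|f^i(X_j)|-B')^+\le M^22^l\beta/|I_l|\le T/32 .$$
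For any signs $\epsilon_i$, the function $f=M^{-1}\sum_{i\in I}\epsilon_if^i$ has $\|f\|_1\le\beta$, and $\epsilon_jf(X_j)\ge T/(16M)$ for all $j\in I$. By (3), $M\le C(RM)^{2/3}$. This is false for large $C_1$, which proves the claim.

For $f\in\mathcal F_l$ we have $|u_f|\le T/4$ outside $I_l$. So in (6) we may use a net $W_{T,l}$ on $I_l$ alone, extended by zero. By (3) and (4),
$$\log|W_{T,l}|\le CR^{2/3}(l+\log(eR))^2 .$$

The sum of $R^{-1/3}$ over the layers is bounded. Thus the unused half of the penalty can supply a term $cR^{-1/3}\Pi(f)$ to each layer. If $l$ is the least index with $f\in\mathcal F_l$, then $\Pi(f)\ge(2^l-1)\beta/2$. The exponential moment argument that gave (5) now bounds the contribution of layer $T$ by
$$CT\log\sum_{l\ge0}|W_{T,l}|\exp\{-cR^{2/3}(2^l-1)\}\le CTR^{2/3}\log^2(eR)\le C\beta R^{-1/3}\log^2(eR).$$
The sum over $T$ is $O(\beta)$. This completes the proof of Theorem 3.2(a). □

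**A.2. The lower bound for $V\le1$.** Take $L=\max(20,7+1/V)$, and let $J$ be the first index with $t_J\ge\sqrt m$. Change the construction of Section 6.2 as follows.

- Remove the cube and link $J+1$, and set $z_{J+1}=\hat p_{J+1}=0$.
- Add a point $*$ of mass $1/m$ with a fair label, and set $v_j(*)=1/50$ for $n<j\le J$.
- Give the remaining mass to the point $0$.

All but at most $2\varepsilon^{-V}$ members of $G$ lie within sup-distance $\varepsilon$ of $0$ or of $\pm1_*/50$. So the problem again belongs to $\mathcal P(V,10,B_0)$.

The sample misses $*$ with probability tending to $1/e$. Hence, for large $m$, with probability at least $1/3$ it misses $*$ and satisfies (15) and (16). On this event $*$ plays no role in the run. Lemmas 6.2 and 6.3 then hold, with sup norms taken away from $*$.

Step 1 of Lemma 6.3 also applies after time $k_J$, with $j=J+1$ and $\lambda_{J+1}=\zeta=0$. Indeed, Lemma 6.2(iii) allows $\lambda=0$, and by Lemma 6.2(ii) nothing moves once $\gamma_k=0$. Consequently $u_n\ge1/2$ at all times.

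If $u_j\le1/4$ for some $j\le J$, Lemma 6.4 gives excess risk at least $cp_{J+1}\asymp m^{-1/2}$. Otherwise
$$f(*)=\frac1{50}\sum_{n<j\le J}\tau_ju_j\ge\frac{t_J-t_n}{200}.$$
By (8), the point $*$ then contributes at least $ct_J/m\asymp m^{-1/2}$. This completes the proof of Theorem 3.2(b). □

## REFERENCES

[1] BARTLETT, P. L. and TRASKIN, M. (2007). AdaBoost is consistent. *J. Mach. Learn. Res.* **8** 2347–2368.

[2] BICKEL, P. J., RITOV, Y. and ZAKAI, A. (2006). Some theory for generalized boosting algorithms. *J. Mach. Learn. Res.* **7** 705–732.

[3] BLANCHARD, G., LUGOSI, G. and VAYATIS, N. (2003). On the rate of convergence of regularized boosting classifiers. *J. Mach. Learn. Res.* **4** 861–894.

[4] HAUSSLER, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* **69** 217–232.

[5] KLUSOWSKI, J. M. and SIEGEL, J. W. (2023). Sharp convergence rates for matching pursuit. arXiv:2307.07679.

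[6] KOLTCHINSKII, V. and PANCHENKO, D. (2002). Empirical margin distributions and bounding the generalization error of combined classifiers. *Ann. Statist.* **30** 1–50.

[7] LIANG, T., RAKHLIN, A. and SRIDHARAN, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. In *Proc. 28th Conference on Learning Theory*.

[8] LIVSHITZ, E. D. and TEMLYAKOV, V. N. (2003). Two lower estimates in greedy approximation. *Constr. Approx.* **19** 509–523.

[9] MUKHERJEE, I., RUDIN, C. and SCHAPIRE, R. E. (2013). The rate of convergence of AdaBoost. *J. Mach. Learn. Res.* **14** 2315–2347.

[10] NESTEROV, Y. (2004). *Introductory Lectures on Convex Optimization.* Kluwer, Boston.

[11] RUDELSON, M. and VERSHYNIN, R. (2006). Combinatorics of random processes and sections of convex bodies. *Ann. of Math.* **164** 603–648.

[12] SREBRO, N., SRIDHARAN, K. and TEWARI, A. (2010). Smoothness, low noise and fast rates. In *Advances in Neural Information Processing Systems* **23**.

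[13] SU, Y., LI, J. and LIU, Y. (2026). When does $\ell_2$-boosting overfit benignly? High-dimensional risk asymptotics and the $\ell_1$ implicit bias. arXiv:2605.06314.

[14] TELGARSKY, M. (2013). Boosting with the logistic loss is consistent. In *Proc. 26th Conference on Learning Theory*. arXiv:1305.2648.

[15] VAN DER VAART, A. W. and WELLNER, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer, New York.

[16] VERSHYNIN, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing: Theory and Applications* 210–268. Cambridge Univ. Press.

[17] WEI, Y., YANG, F. and WAINWRIGHT, M. J. (2017). Early stopping for kernel boosting algorithms: A general analysis with localized complexities. arXiv:1707.01543.

[18] ZHANG, T. and YU, B. (2005). Boosting with early stopping: Convergence and consistency. *Ann. Statist.* **33** 1538–1579.
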